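# Smooth Lyapunov functions in Hilbert space: a converse ISS theorem and the obstruction to coercivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove differentiable converse Lyapunov theorems for input-to-state stable (ISS) semilinear systems on Hilbert space, including nonlinear boundary control systems. Every such system has a coercive $C^1$ Lyapunov function in dissipative form. Distributed and parabolic systems have a possibly non-coercive one that is $C^\infty$ off the origin. Smoothness and coercivity are in general incompatible: a coercive $C^2$ Lyapunov function forces the semigroup to be similar to a quasi-contraction semigroup. For distributed systems this condition is also sufficient. The heat equation with Dirichlet boundary input has a coercive $C^{1,1}$ ISS Lyapunov function, but no coercive $C^2$ one.

## 1. Introduction

### 1.1 Setting

Let $X\neq\{0\}$ and $Z$ be real separable Hilbert spaces, $U$ a Banach space and $D$ a metric space. We study mild solutions of

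$$\dot x=Ax+Bf(x,u,d),\tag{1}$$

with input $u$ and disturbance $d$, under the following standing assumptions.

* $A$ generates a $C_0$-semigroup $T$ on $X$.
* $B\in\mathcal L(Z,X_{-1})$ is *admissible*: $\Phi_tz:=\int_0^tT(t-s)Bz(s)\,ds\in X$ for all $z\in L^\infty(0,t;Z)$. We write $\|\Phi_t\|$ for the norm from $L^\infty$ to $X$.
* $f:X\times U\times D\to Z$ is continuous. On bounded subsets of $X\times U$ it is bounded and Lipschitz in $x$, uniformly in $(u,d)$.
* The signals $(u,d)$ are strongly measurable, with $u$ bounded. They form a class that contains the constants and is closed under shifts, concatenation and radial truncation of $u$. For example, one may take all such signals, or only the piecewise continuous ones.

The system is **ISS** if all solutions are global and, for some $\beta\in\mathcal{KL}$ and $\gamma\in\mathcal K_\infty$,
$$\|x(t)\|\le\beta(\|x(0)\|,t)+\gamma(\|u\|_\infty).$$
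For $U=\{0\}$ this is the uniform global asymptotic stability (UGAS) studied in [MW1].

Throughout, "$\dot V\le k$" along a solution means $V(x(t))-V(x(s))\le\int_s^tk$ for all $s\le t$. An **ISS Lyapunov function** is a continuous $V$ with $V(0)=0$, with $0<V(x)\le\psi_2(\|x\|)$ for $x\ne0$, and with
$$\dot V\le-\alpha(\|x\|)+\mu(\|u\|)$$
along all solutions, where $\psi_2,\alpha,\mu\in\mathcal K_\infty$. This is the *dissipative form*. It is stronger than the *implication form*, which asks for decay only when the state is large compared with the input. The function is **coercive** if $V(x)\ge\psi_1(\|x\|)$ for some $\psi_1\in\mathcal K_\infty$.

Derivatives are Fréchet derivatives. $C^{1,1}$ means that the gradient is Lipschitz on bounded sets. **Smooth** means $C^1$ on $X$ and $C^\infty$ on $X\setminus\{0\}$.

### 1.2 Previous results

In finite dimensions, stability is equivalent to the existence of a coercive $C^\infty$ Lyapunov function. This is due to Kurzweil [Ku] and Massera [Ma], to Lin, Sontag and Wang [LSW] for systems with disturbances, and to Sontag and Wang [SW] for ISS. The following was known in infinite dimensions.

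* Datko's quadratic function [Da] is in general non-coercive, and a coercive quadratic function need not exist (Chernoff [Ch]). This led Mironchenko and Wirth [MW1] to develop non-coercive Lyapunov theory. It was extended to general ISS systems in [JMPW].
* Converse theorems giving *Lipschitz* functions are proved in [MW1] for UGAS and in [MW2] for ISS with distributed inputs.
* The most general converse ISS theorem is due to Bachmann and Mironchenko [BM]. Under a Lipschitz hypothesis on the flow with respect to trajectory-dominated inputs, it gives a coercive *Lipschitz* function in *implication form*. They verify the hypothesis on Banach spaces for linear systems with admissible input operators and for distributed semilinear systems.
* Hante and Sigalotti [HS] obtain directional differentiability for switched linear systems. Mironchenko and Schwenninger [MS] prove existence and non-existence results for *quadratic* ISS Lyapunov functions of linear systems.

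To my knowledge, no converse theorem giving a Fréchet differentiable function was known for (1), even for $B=I$ without inputs. Nor was it known whether the obstructions in [Ch, MS] persist for non-quadratic smooth functions.

### 1.3 Results

Call $(A,B)$ **distributed** if $B\in\mathcal L(Z,X)$. Call it **parabolic** if $T$ is analytic and $\int_0^1\|T(t)B\|_{\mathcal L(Z,X)}\,dt<\infty$. For analytic $T$ the integral is finite whenever $B\in\mathcal L(Z,X_{-\theta})$ with $\theta<1$.

We use two conditions on the linear part.

**(D)** There are an equivalent Hilbert norm $|\cdot|$ and $\omega\in\mathbb R$ with $|T(t)x|\le e^{\omega t}|x|$.

**(E)** There are an equivalent Hilbert norm and a constant $C$ with $\frac d{dt}|x|^2\le C(|x|^2+\|z\|^2)$ along $\dot x=Ax+Bz$.

For distributed pairs, (D) and (E) are equivalent.

**Theorem A (existence).** *Let (1) be ISS.*

1. *There is a coercive ISS Lyapunov function of class $C^1$.*
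2. *There is an ISS Lyapunov function of class $C^{1,1}$. Under (D) it can be chosen coercive.*
3. *If $(A,B)$ is distributed or parabolic, there is a smooth ISS Lyapunov function. Under (E) it can be chosen coercive.*

By the standard direct Lyapunov theorem (see [BM]), part 1 characterizes ISS. No differentiability of $f$ is assumed. The setting includes semilinear wave and reaction–diffusion equations and the Navier–Stokes equations in $H^2$ on a torus of dimension at most three.

The next results concern systems

$$\dot x=Ax+B_0u+f_0(x,u,d),\tag{2}$$

where $U$ is a separable Hilbert space, $B_0$ is admissible with input maps $\Phi^0_t$, and $f_0$ is $X$-valued. This is (1) with $Z=U\times X$, $B=(B_0,I)$ and $f=(u,f_0)$.

**Theorem B (rigidity).** *Let $V$ be $C^2$ on $X\setminus\{0\}$, with $\psi_1(\|x\|)\le V(x)\le\psi_2(\|x\|)$. Suppose that along solutions of (2), $V$ is nonincreasing on every interval on which $\|x(t)\|>\chi(\|u\|_\infty)$. Here $\psi_1,\psi_2,\chi\in\mathcal K_\infty$. Then (D) holds, and $\|\Phi_t^0\|=O(\sqrt t)$ as $t\to0$.*

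The hypothesis is satisfied by coercive $C^2$ Lyapunov functions in either form.

**Theorem C (characterization).** *Let (2) be ISS, with $(A,B_0)$ distributed or parabolic. Then a smooth ISS Lyapunov function exists, and the following are equivalent:*

1. *There is a coercive ISS Lyapunov function that is $C^2$ on $X\setminus\{0\}$.*
2. *There is a smooth coercive ISS Lyapunov function.*
3. *$(A,B_0)$ satisfies (E).*

Thus, for an ISS system in this class, the existence of a smooth coercive Lyapunov function depends only on the linear part. When (E) fails, every smooth Lyapunov function is non-coercive.

**Example 1.** There are exponentially stable semigroups, even analytic ones, that are not contractive for any equivalent Hilbert norm [Ch, MS]. They violate (D): otherwise $|x|^2+K\int_0^\infty\|T(t)x\|^2dt$, with $K$ large, would define such a norm. So these linear systems have no coercive $C^2$ Lyapunov function, and the Kurzweil–Massera theorem in its classical form fails in Hilbert space.

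**Example 2.** Consider $x_t=x_{\xi\xi}$ on $L^2(0,1)$, with $x(t,0)=0$ and $x(t,1)=u(t)$. This is the test case of [JMPW, MS, BM]. It is ISS and satisfies (D), so it has a coercive $C^{1,1}$ ISS Lyapunov function in dissipative form. However, for small $t$,
$$\|\Phi^0_t1\|^2=\sum_{n\ge1}\frac{2(1-e^{-n^2\pi^2t})^2}{n^2\pi^2}\ge c\sqrt t .$$
By Theorem B it has no coercive $C^2$ ISS Lyapunov function, even in implication form.

We do not claim more than $C^1$ regularity at the origin for our smooth functions. Nor do we claim $C^\infty$ regularity for pairs that are neither distributed nor parabolic.

## 2. Preliminaries

Let $\mathbb B_r$ be the closed ball of radius $r$ about $0$, and $\pi_r$ the radial retraction onto it. Put
$$M=\sup_{0\le t\le1}\|T(t)\|,\qquad \|W\|_{C^1}=\sup|W|+\sup\|\nabla W\|.$$
Fix $M_0$ and $\omega_0>0$ with $\|T(t)\|\le M_0e^{\omega_0t}$. All estimates are uniform in $d$, so we suppress it. Suprema and infima over $u$ include $d$.

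We use four elementary facts.

* A continuous function whose upper right Dini derivative is everywhere nonpositive is nonincreasing.
* If $\dot W\le k$, then the distributional derivative of $W(x(t))$ is a measure bounded above by $k\,dt$. Hence $k$ may be replaced by $0$ at times when $x(t)$ lies in an open set on which $W$ is constant.
* If $\dot W\le k$ with $k\ge0$, and $\theta$ is nondecreasing and Lipschitz, then $\frac d{dt}\theta(W)\le\operatorname{Lip}(\theta)k$.
* (Glaeser's inequality.) If $b\ge0$ on $X$ and $\nabla b$ is $K$-Lipschitz, then $\|\nabla b\|^2\le2Kb$. To see this, evaluate $b$ at $x-\nabla b(x)/K$.

The first lemma is known, in greater generality [PS, APS]. We include a short Hilbert space proof.

**Lemma 1.** *For $\tau,\eta>0$ there are $C$ and $\sigma_0\in\mathcal K_\infty$ such that, for $t\le\tau$,*
$$\|\Phi_tz\|\le\eta\|z\|_\infty+C\|z\|_{L^1},\qquad \|\Phi_tz\|\le\eta+\int_0^t\sigma_0(\|z\|).\tag{3}$$

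*Proof.* Padding $z$ with zeros, we may take $t=\tau$. Write $\Phi=\Phi_\tau$. The map $z\mapsto\|\Phi z\|$ is lower semicontinuous for $L^1$-convergence, because $\Phi:L^1\to X_{-1}$ is continuous and closed balls of $X$ are closed in $X_{-1}$.

We claim that $\|\Phi z\|\to0$, uniformly over $\|z\|_\infty\le1$, as the measure of $\{z\ne0\}$ tends to $0$. Otherwise there are such $z_n$, supported on sets $E_n$ with $|E_n|\to0$, for which $\|\Phi z_n\|>c>0$. By semicontinuity we can pass to a subsequence so sparse that the restrictions $z_n'$ of $z_n$ to $E_n\setminus\bigcup_{m>n}E_m$ still satisfy $\|\Phi z_n'\|>c$. These have disjoint supports. Averaging over signs gives $\sum_n\|\Phi z_n'\|^2\le\|\Phi\|^2$, a contradiction.

Now let $\|z\|_\infty=1$. If $\|z\|_{L^1}$ is below a suitable threshold, splitting $z$ at height $\eta$ and using the claim gives $\|\Phi z\|\le\eta\|\Phi\|+\eta$. Otherwise $\|\Phi z\|\le\|\Phi\|\le C\|z\|_{L^1}$. After renaming $\eta$, this is the first estimate.

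Apply it to $z_j=z1_{\{j<\|z\|\le j+1\}}$, $j\ge0$, to get $\|\Phi z_j\|\le\eta2^{-j-1}+C_j\|z_j\|_{L^1}$. The second estimate follows if $\sigma_0(s)\ge C_js$ on $(j,j+1]$. ∎

By (3), $\|\Phi_t\|\to0$ as $t\to0$, and $t\mapsto\Phi_tz$ is continuous. The contraction principle therefore gives unique continuous local solutions of (1). They are global when the nonlinearity is globally Lipschitz in $x$.

We also need a resolvent bound. Let $\operatorname{Re}s=1/t\ge\max(1,2\omega_0)$. In the complexified spaces,
$$(s-A)^{-1}Bz=\sum_{n\ge0}e^{-snt}T(nt)\int_0^te^{-s\xi}T(\xi)Bz\,d\xi,$$
and hence
$$\|(s-A)^{-1}B\|_{\mathcal L(Z,X)}\le C\,\|\Phi_{1/\operatorname{Re}s}\|.\tag{4}$$

**Lemma 2.** *Let $W\in C^1(X)$ and let $k$ be continuous. Suppose $\dot W\le k(x)+c\|z\|^2$ along $\dot x=Ax+Bz$, where $B$ is any admissible operator, possibly $0$. Then along $\dot x=Ax+Bz+w$, with $w\in L^\infty_{\rm loc}(\mathbb R_+;X)$,*
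$$\dot W\le k(x)+c\|z\|^2+\langle\nabla W(x),w\rangle.$$

*Proof.* First let $w$ be continuous. Let $x^0$ solve the equation without $w$, with $x^0(t)=x(t)$. Then $x(t+s)=x^0(t+s)+sw(t)+o(s)$, so
$$W(x(t+s))=W(x^0(t+s))+s\langle\nabla W(x(t)),w(t)\rangle+o(s).$$
The Dini criterion gives the claim. For general $w$, approximate in $L^1$; the solutions converge uniformly. ∎

The next lemma, a version of the bounded real lemma, provides a non-coercive quadratic form of Datko type.

**Lemma 3.** *For $\eta>0$ there are $\omega,C>0$ with the following property. For each $S=T(\nu)$, $0\le\nu\le1$, there is a quadratic form $q(h)=\langle Ph,h\rangle$, with $0\le P\le CI$, such that along $\dot h=Ah+SBe+w$,*
$$\dot q\le-\|h\|^2+\eta\|e\|^2+2\omega\langle Ph,h\rangle+2\langle Ph,w\rangle.$$

*Proof.* Put $\|e\|_\omega^2=\int_0^\infty e^{-2\omega t}\|e(t)\|^2dt$. By (4) and Plancherel's theorem, for large $\omega>\omega_0$ the operator $(\Lambda e)(t)=S\Phi_te$ satisfies $\|\Lambda e\|_\omega^2\le\frac\eta2\|e\|_\omega^2$, uniformly in $\nu$. Define
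$$q(h)=\sup_e\big(\|T(\cdot)h+\Lambda e\|_\omega^2-\eta\|e\|_\omega^2\big),$$
where $e$ ranges over bounded, compactly supported functions. Completing the square shows that $q$ is a quadratic form with $0\le q(h)\le2\|T(\cdot)h\|_\omega^2$.

For $w=0$, concatenation of inputs gives
$$q(h(0))\ge e^{-2\omega t}q(h(t))+\int_0^te^{-2\omega s}\big(\|h\|^2-\eta\|e\|^2\big)ds.$$
This proves the assertion for $w=0$. Lemma 2 gives the general case. ∎

## 3. A $C^{1,1}$ function for one scale

In Sections 3–6, system (1) is ISS. For $r>0$ define $a=a(r)$ and $\rho=\rho(r)$ by
$$\beta(a,0)=r/4,\qquad\gamma(\rho)=a/3.$$
Both are $\mathcal K_\infty$ functions of $r$, and $a\le r/4$. Put
$$R=\beta(4r,0)+a\ge4r,\qquad F(x,u)=f(\pi_Rx,\pi_\rho u).$$
Then $F$ is bounded and globally Lipschitz in $x$, with a constant $L\ge1$. Fix a Lipschitz function $g:X\to[0,1]$ that equals $1$ for $r\le\|x\|\le2r$ and vanishes unless $3r/4<\|x\|<3r$.

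In the next proposition $S=I$. In the parabolic case we also allow $S=T(\nu)$ for $0<\nu\le\nu_0$, where $\nu_0=\nu_0(r)\le1$ is chosen in the proof.

**Proposition 4.** *There are a constant $C$ and $\sigma\in\mathcal K_\infty$ with $\sigma(s)\ge s^2$, both independent of $S$, with the following property. For each $S$ there is $W\ge0$, vanishing on $\mathbb B_a$, with $\|W\|_{C^1}+\operatorname{Lip}(\nabla W)\le C$, such that*
$$\dot W\le-g(x)+\sigma(\|z-F(x,u)\|)\tag{5}$$
*along $\dot x=Ax+SBz$, for all $z\in L^\infty_{\rm loc}$ and all signals $u$.*

*Proof.* **Step 1: a bounded storage function.** Consider the perturbed system
$$\dot y=Ay+SB\big(F(y,u)+v\big)+w,\tag{6}$$
with locally bounded measurable $v,w$ and running cost $\sigma(\|v\|)+\Gamma\|w\|^2$. Choose $\tau\ge1$ with $\beta(4r,\tau)\le a/3$. Call a time interval of length $\tau$ *cheap* if the total cost on it is at most $2\tau$, and *expensive* otherwise.

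Let $\|y(0)\|\le4r$, and let $\bar y$ solve (1) with initial value $y(0)$ and input $\pi_\rho u$. It stays in $\mathbb B_R$, so $\dot{\bar y}=A\bar y+BF(\bar y,u)$. The first estimate in (3), with $\eta=1/(2L)$, and Gronwall's lemma give
$$\sup_{t\le\tau}\|y-\bar y\|\le C'\sup_{t\le\tau}\Big\|(S-I)\Phi_tF(y,u)+S\Phi_tv+\int_0^tT(t-s)w(s)\,ds\Big\|.$$

If $[0,\tau]$ is cheap, each of the three terms can be made as small as we like by a choice of parameters.

* The first term vanishes for $S=I$. In the parabolic case take $\nu_0$ small, using $\int_0^\tau\|(T(\nu)-I)T(s)B\|ds\to0$ as $\nu\to0$.
* The second term is at most $2M\eta$ if $\sigma\ge(2\tau/\eta)\sigma_0$, with $\sigma_0$ from (3).
* The third term is $O(\Gamma^{-1/2})$.

Fix $\nu_0$, $\sigma$ and $\Gamma$ so that $\|y-\bar y\|\le a/3$ on cheap intervals, and so that $\sigma(s)\ge s^2$. The ISS estimate then gives:

* (i) A trajectory that starts a cheap interval in $\mathbb B_{4r}$ ends it in $\mathbb B_a$.
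* (ii) A trajectory that starts a cheap interval in $\mathbb B_a$ satisfies $\|y\|\le r/4+2a/3<r/2$ throughout it.

Let $\ell$ be the indicator function of $\{r/2\le\|y\|\le4r\}$. Define the available storage, in the sense of Willems, by
$$V_0(y_0)=\sup_{t\ge0,\,u,v,w}\int_0^t\big(\ell(y)-\sigma(\|v\|)-\Gamma\|w\|^2\big)ds,$$
where $y$ solves (6) with $y(0)=y_0$. We claim that $0\le V_0\le\tau$, and that $V_0=0$ on $\mathbb B_a$.

The lower bound follows by taking $t=0$. For the upper bound, fix $t$ and set $v=w=0$ after time $t$. Let $t_1$ be the first time at which $y\in\mathbb B_{4r}$, and let $t_{i+1}$ be the first such time in $[t_i+\tau,\infty)$. The integrand is nonpositive outside the windows $[t_i,t_i+\tau]$ and nonnegative after $t$. It therefore suffices to bound the sum of the integrals over the windows with $t_i\le t$.

An expensive window contributes at most $-\tau$. A cheap window contributes at most $\tau$, and by (ii) at most $0$ if it starts in $\mathbb B_a$. By (i), a window that does not start in $\mathbb B_a$ is either the first window or follows an expensive one. This proves the claim.

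By concatenation of signals, along (6) we have
$$\dot V_0\le-\ell(y)+\sigma(\|v\|)+\Gamma\|w\|^2\tag{7}$$
in the integrated sense. No regularity of $V_0$ will be needed.

**Step 2: regularization.** Take $q$, $P$ and $\omega$ from Lemma 3 with $\eta=1/(8L^2)$. Put $\kappa=4\omega^2$ and $\lambda=\max(\Gamma\kappa,32/r^2)$. Define
$$W(x)=\inf_Y\big\{\mathbb EV_0(Y)+\lambda\,\mathbb Eq(x-Y)+\lambda\,q(x-\mathbb EY)\big\},\tag{8}$$
where $Y$ ranges over $X$-valued random variables with finitely many values. This is a form of Lasry–Lions regularization [LL], with $q$ in place of the squared norm. Clearly $0\le W\le V_0$.

The function $W-2\lambda q$ is an infimum of affine functions, so it is concave. Also,
$$W(x)+2\lambda q(x)=\inf_Y\big\{\mathbb E(V_0+\lambda q)(Y)+\lambda q(\mathbb EY-2x)\big\}.$$
The expression in braces is jointly convex in $x$ and the law of $Y$, so $W+2\lambda q$ is convex. A bounded function on Hilbert space that is both semiconcave and semiconvex has a Lipschitz gradient [LL]. Here $\operatorname{Lip}(\nabla W)\le4\lambda\|P\|$. Glaeser's inequality then bounds $\nabla W$. All these bounds are independent of $S$.

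**Step 3: dissipation.** Let $\dot x=Ax+SBz$ and put $v=z-F(x,u)$. Given $Y$, evolve each of its values by (6), with this $v$ and the feedback $w=\kappa P(x-y)$. Then $h=x-Y$ satisfies
$$\dot h=Ah+SBe-\kappa Ph,\qquad e=F(x,u)-F(Y,u),\qquad\|e\|\le L\|h\|.$$
Since $2\omega\langle Ph,h\rangle\le\frac14\|h\|^2+\kappa\|Ph\|^2$, Lemma 3 gives
$$\tfrac d{dt}q(h)\le-\tfrac34\|h\|^2+\eta\|e\|^2-\kappa\|Ph\|^2.$$
The pair $(\mathbb Eh,\mathbb Ee)$ solves the same linear equation, so it obeys the same inequality. Moreover $\eta\|\mathbb Ee\|^2\le\eta\mathbb E\|e\|^2\le\frac18\mathbb E\|h\|^2$. Hence
$$\tfrac d{dt}\big(\mathbb Eq(h)+q(\mathbb Eh)\big)\le-\tfrac12\mathbb E\|h\|^2-\kappa\,\mathbb E\|Ph\|^2.$$

Combine this with (7) and $\lambda\ge\Gamma\kappa$. The expression in braces in (8) then has derivative at most
$$\sigma(\|v\|)-\mathbb E\big(\ell(Y)+\tfrac\lambda2\|x-Y\|^2\big)\le\sigma(\|v\|)-g(x).$$
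The last inequality holds because $g(x)>0$ and $\ell(y)=0$ imply $\|x-y\|\ge r/4$. Integrating and taking the infimum over the initial $Y$ gives (5). ∎

## 4. From $C^{1,1}$ to $C^\infty$

We use two approximation theorems on separable Hilbert space.

* Every $C^1$ function can be approximated by $C^\infty$ functions, uniformly together with its gradient (Moulis [Mo]).
* Every bounded Lipschitz function is a uniform limit of $C^\infty$ Lipschitz functions. This follows by combining [LL] and [Mo].

Since $A$ is unbounded, $C^1$-approximation does not preserve (5). We repair this by averaging along the semigroup. Averaging along a flow is a classical device in finite dimensions; for background on smoothing Lyapunov functions see [Wi, FP].

For a bounded Lipschitz $\psi\in C^\infty(X)$ and $0<\delta\le1$, put
$$\mathcal A_\delta\psi(x)=\frac1\delta\int_0^\delta\psi(T(t)x)\,dt,\qquad\mathcal J_\delta\psi(x)=\int_0^\delta\Big(1-\frac t\delta\Big)\psi(T(t)x)\,dt.$$
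Both functions are $C^\infty$. Indeed, orbit segments are compact, so for every $n$ we have $D^n\psi(T(t)x)\to D^n\psi(T(t)x_0)$, uniformly in $t\le\delta$, as $x\to x_0$.

Write $\mathcal LW(x)=\frac d{dt}W(T(t)x)|_{t=0+}$. A change of variables gives, for every $x\in X$,
$$\mathcal L\mathcal A_\delta\psi=\frac{\psi\circ T(\delta)-\psi}\delta,\qquad\mathcal L\mathcal J_\delta\psi=\mathcal A_\delta\psi-\psi.\tag{9}$$

In the distributed and parabolic cases, $\|T(t)\Phi_sz\|\le M\|T(t)B\|\,\|z\|_{L^1(0,s)}$ for $s\le1$. The Dini criterion therefore gives, along $\dot x=Ax+Bz$,
$$\Big|\tfrac d{dt}\mathcal J_\delta\psi(x)-(\mathcal A_\delta\psi-\psi)(x)\Big|\le M\operatorname{Lip}(\psi)\Big(\int_0^\delta\|T(t)B\|dt\Big)\|z\|.\tag{10}$$

For $b>0$ fix a Lipschitz $C^\infty$ function $\zeta_b:X\to[0,1]$ that vanishes on $\mathbb B_{b/2}$ and equals $1$ for $\|x\|\ge b$.

**Lemma 5.** *Let $\|W\|_{C^1}<\infty$, let $\nabla W$ be Lipschitz, and let $G$ be bounded and Lipschitz. Suppose that $W$ and $G$ vanish on $\mathbb B_a$ and that $\dot W\le G(x)$ along $\dot x=Ax$. Then for every $\varepsilon>0$ there is $\widetilde W\in C^\infty(X)$, vanishing on $\mathbb B_{a/(2M)}$, with $\|\widetilde W\|_{C^1}\le M\|W\|_{C^1}+1$, such that along $\dot x=Ax+w$,*
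$$\tfrac d{dt}\widetilde W\le G(x)+\langle\nabla W(x),w\rangle+\varepsilon(1+\|w\|^2).$$

*Proof.* Define the slack
$$s_t(x)=W(x)-W(T(t)x)+\int_0^tG(T(\xi)x)\,d\xi.$$
It is nonnegative and nondecreasing in $t$. Put $m=\sup|G|$ and $b_t=W-W\circ T(t)+mt$. For $t\le\delta\le1$ we have $0\le b_t\le s_\delta+2m\delta$. The gradient of $b_t$ is Lipschitz with constant $K=(1+M^2)\operatorname{Lip}(\nabla W)$. Glaeser's inequality, averaged over $t$, gives
$$\|\nabla\mathcal A_\delta W-\nabla W\|\le\sqrt{2Ks_\delta}+2\sqrt{Km\delta}.\tag{11}$$
So averaging changes the gradient appreciably only where there is slack.

Choose the following objects in order:

1. a small $\eta>0$;
2. a Lipschitz $G_1\in C^\infty$ with $|G_1-G|\le\eta$;
3. a small $\delta>0$;
4. $W_1\in C^\infty$ with $\|W_1-W\|_{C^1}\le\eta\delta$.

Multiplying finer approximations by $\zeta_a$, we may assume that $G_1$ and $W_1$ vanish on $\mathbb B_{a/2}$. Set
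$$\widetilde W=\mathcal A_\delta W_1-\mathcal J_\delta G_1.$$
By (9) and (11),
$$\mathcal L\widetilde W\le G-\frac{s_\delta}\delta+4\eta,$$
$$\|\nabla\widetilde W-\nabla W\|\le\sqrt{2Ks_\delta}+2\sqrt{Km\delta}+M\eta+\delta M\operatorname{Lip}(G_1).$$
We have $\|w\|\sqrt{2Ks_\delta}\le s_\delta/\delta+K\delta\|w\|^2/2$, so the slack terms cancel. If $\eta$ and then $\delta$ are small enough,
$$\mathcal L\widetilde W+\langle\nabla\widetilde W,w\rangle\le G+\langle\nabla W,w\rangle+\varepsilon(1+\|w\|^2).$$
Since $\mathcal L\widetilde W$ is continuous, Lemma 2 gives the required inequality. The vanishing property is clear, and the $C^1$ bound holds for small $\eta$ and $\delta$. ∎

**Proposition 6.** *Let $(A,B)$ be distributed or parabolic, and let $r>0$. There is $C$ such that for every $\varepsilon\in(0,1)$ some $W\in C^\infty(X)$ vanishes on $\mathbb B_{a/(4M^3)}$, satisfies $\|W\|_{C^1}\le C$, and obeys*
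$$\dot W\le-g(x)+\sigma(2\|z-F(x,u)\|)+3\varepsilon(1+\|x\|+\|z\|^2)$$
*along (1), where $z=f(x,u)$.*

*Proof.* Take $S=I$ in the distributed case. In the parabolic case take $S=T(\nu)$, with $\nu\in(0,\nu_0]$ to be chosen. In both cases $SB\in\mathcal L(Z,X)$. Let $W_0$ be given by Proposition 4, and put
$$G(x)=\inf_{u\in U,\,v\in Z}\big\{-g(x)+\sigma(\|v\|)-\langle\nabla W_0(x),SB(F(x,u)+v)\rangle\big\}.$$
Since $\sigma(s)\ge s^2$, the infimum may be restricted to $v$ in a fixed ball. Thus $G$ is bounded and Lipschitz. It vanishes on $\mathbb B_a$.

Apply (5) with constant $u$ and $z$. The solution is $T(t)x+tSBz+o(t)$. It follows that the upper right derivative of $W_0(T(t)x)$ at $t=0$ is at most $G(x)$. So Lemma 5 applies, and we use it with $\varepsilon/(1+\|SB\|^2)$ in place of $\varepsilon$.

If $x$ solves (1), then $\xi=Sx$ solves $\dot\xi=A\xi+SBz$. By the definition of $G$,
$$\tfrac d{dt}\widetilde W(Sx)\le-g(Sx)+\sigma(\|z-F(Sx,u)\|)+\varepsilon(1+\|z\|^2).\tag{12}$$
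This finishes the distributed case.

In the parabolic case, the quantity
$$|g(x)-g(Sx)|+\sigma(2\|F(x,u)-F(Sx,u)\|)$$
is bounded by a constant $C_0$. It is at most $\varepsilon$ when $\|x-Sx\|\le\eta$, for some $\eta>0$. Neither $C_0$ nor $\eta$ depends on $\nu$. Put $b=a/(2M^2)$ and
$$\psi(x)=C_0\,\zeta_\eta(x-Sx)\,\zeta_b(x).$$
Both $\widetilde W\circ S$ and $g$ vanish on $\mathbb B_b$. Using $\sigma(s+s')\le\sigma(2s)+\sigma(2s')$, we obtain from (12)
$$\tfrac d{dt}\widetilde W(Sx)\le-g(x)+\sigma(2\|z-F(x,u)\|)+\varepsilon(2+\|z\|^2)+\psi(x).$$

The norm $\|\psi\|_{C^1}$ is bounded independently of $\nu$. So we can choose $\delta$, independently of $\nu$, such that $\|\mathcal J_\delta\psi\|_{C^1}\le1$ and the right side of (10) is at most $\varepsilon\|z\|$. Since $T$ is norm continuous for $t>0$, we can then choose $\nu$ so small that
$$\mathcal A_\delta\psi(x)\le C_0\operatorname{Lip}(\zeta_\eta)\,\frac{\|x\|}\delta\int_0^\delta\|(I-S)T(t)\|dt\le\varepsilon\|x\|.$$
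By (10), the function $W=\widetilde W\circ S+\mathcal J_\delta\psi$ has the required properties. Its $C^1$ bound is independent of $\varepsilon$ because the bound in Proposition 4 is independent of $S$. ∎

## 5. Summing over scales

Put $a'(r)=a(r)/(4M^3)$. A **family of blocks** consists of functions $W_{r,\varepsilon}\in C^1(X)$, for $r>0$ and $0<\varepsilon<1$, with the following properties.

**(B1)** $W_{r,\varepsilon}=0$ on $\mathbb B_{a'(r)}$, and $\|W_{r,\varepsilon}\|_{C^1}\le C_r$.

**(B2)** Along (1),
$$\dot W_{r,\varepsilon}\le\begin{cases}\varepsilon-1_{\{r\le\|x\|\le2r\}}&\text{if }\|x\|\le2r\text{ and }\|u\|\le\rho(r),\\ e_r(\|x\|+\|u\|)&\text{otherwise.}\end{cases}$$

The constants $C_r$ and the nondecreasing functions $e_r\ge1$ must not depend on $\varepsilon$.

**Lemma 7.** *Given a family of blocks, there are $c_k>0$ and $\varepsilon_k\in(0,1)$ such that*
$$V=\sum_{k\in\mathbb Z}c_kW_{2^k,\varepsilon_k}$$
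*is a $C^1$ ISS Lyapunov function and $\sum_{k<0}c_kC_{2^k}<\infty$. The $c_k$ with $k\ge1$ may be required to exceed any given sequence. The same $c_k,\varepsilon_k$ work for all families with the same $C_r$ and $e_r$.*

*Proof.* Write $a_k,\rho_k,C_k,e_k$ for $a'(r),\rho(r),C_r,e_r$ at $r=2^k$. Put $s_j=2^{j+1}+\rho_j$ and $c_0=1$.

For $k=-1,-2,\dots$ choose $c_k>0$ so small that
$$c_k\big(C_k+e_k(|k|)\big)\le2^k,\qquad c_ke_k(s_j)\le2^{k-j-2}c_j\quad(k<j\le0).$$
Then $\sum_{k<0}c_ke_k(s)<\infty$ for every $s$. For $j=1,2,\dots$ choose any $c_j\ge j+4\sum_{k<j}c_ke_k(s_j)$. Finally choose $\varepsilon_k$ so that $c_k\varepsilon_k\le2^{j-k-3}c_j$ for the finitely many $j\le k$ with $a_k\le2^{j+1}$. For every $j\in\mathbb Z$ we now have
$$\sum_{k<j}c_ke_k(s_j)\le\frac{c_j}4,\qquad\sum_{k\ge j,\ a_k\le2^{j+1}}c_k\varepsilon_k\le\frac{c_j}4.\tag{13}$$

The part of the series with $k<0$ converges in $\|\cdot\|_{C^1}$. On a bounded set, only finitely many terms with $k\ge0$ are nonzero. So $V$ is $C^1$ and Lipschitz on bounded sets, and $V(0)=0$. This gives the upper bound $\psi_2$.

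Replace the right side of (B2) by $0$ when $\|x\|<a_k$, and sum over $k$ by dominated convergence. We get $\dot V\le H(x,u)$, where
$$H(x,u)\le\bar e(\|x\|+\|u\|),\qquad\bar e(s)=\sum_{k:\,a_k\le s}c_ke_k(s).$$
The function $\bar e$ is finite and nondecreasing, and $\bar e(0+)=0$. By (13), $H(x,u)\le-c_j/2$ when $2^j\le\|x\|<2^{j+1}$ and $\|u\|\le\rho_j$.

Choose $\alpha\in\mathcal K_\infty$ with $\alpha(2^{j+1})\le c_j/2$ for all $j$, and put $\chi=2\rho^{-1}$. If $\|x\|>\chi(\|u\|)$, then $H\le-\alpha(\|x\|)$. Otherwise
$$H\le-\alpha(\|x\|)+\alpha(\chi(\|u\|))+\bar e\big(\chi(\|u\|)+\|u\|\big).$$
The sum of the last two terms is at most $\mu(\|u\|)$ for some $\mu\in\mathcal K_\infty$. This is the dissipation inequality.

For $u=0$ the solution tends to $0$. Hence $V(x(0))\ge\int_0^\infty\alpha(\|x(t)\|)dt>0$ when $x(0)\ne0$. ∎

**$C^{1,1}$ blocks.** Use Proposition 4 with $S=I$, taking the same function for every $\varepsilon$. The difference $f-F$ vanishes for $\|x\|\le2r$, $\|u\|\le\rho$, and is bounded on bounded sets. So (B1) and (B2) hold. Enlarge $C_r$ so that it also bounds $\operatorname{Lip}(\nabla W)$. Lemma 7 then gives a $C^{1,1}$ ISS Lyapunov function.

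**Smooth blocks.** In the distributed and parabolic cases, Proposition 6 gives $C^\infty$ blocks, after decreasing $\varepsilon$ by a factor that depends on $r$. We modify them to make the sum locally finite off the origin.

Let $p=\mathcal J_1\psi_0$ with $\psi_0(x)=\|x\|^2/(1+\|x\|^2)$. Then $p$ is $C^\infty$ and Lipschitz, and $0<p(x)\le M^2\|x\|^2$ for $x\neq0$. By (10), $|\dot p|\le C(1+\|z\|)$.

Multiply $W_{r,\varepsilon}$ by $\theta(p/r^2)$, where $\theta:\mathbb R\to[0,1]$ is $C^\infty$, equals $1$ on $(-\infty,9M^2]$ and vanishes on $[10M^2,\infty)$. This factor equals $1$ on $\mathbb B_{3r}$. By the product rule we again have a family of blocks, with larger $C_r$ and $e_r$.

Every $x\ne0$ now has a neighborhood on which all blocks with sufficiently small $r$ vanish. So Lemma 7 gives a smooth ISS Lyapunov function.

This proves the first assertions of parts 2 and 3 of Theorem A.

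## 6. Coercivity

A **barrier** is a $C^1$ function $N:X\to[0,1]$ with bounded gradient such that

* $N=0$ on $\mathbb B_1$, and $N=1$ outside some ball $\mathbb B_{R_N}$;
* $\dot N\le e(\|x\|+\|z\|)$ along $\dot x=Ax+Bz$, for some nondecreasing function $e$.

**Lemma 8.** *A barrier always exists. Under (D) it can be chosen with Lipschitz gradient. Under (E) it can be chosen $C^\infty$.*

*Proof.* Under (E), take $N=\theta(|x|^2)$ with a suitable nondecreasing $C^\infty$ function $\theta$. The other two assertions take three steps.

**Step 1: a differentiable norm.** We construct an equivalent norm $|\cdot|$ such that $|\cdot|^2$ is Fréchet differentiable and $|T(t)x|\le e^{\omega t}|x|$ for some $\omega\ge\omega_0$. Under (D) we take the given Hilbert norm.

In general, put $T'(t)=e^{-(\omega_0+1)t}T(t)^*$ and define
$$n_0(p)^2=\int_0^\infty\|T'(t)p\|^2dt,\qquad n_k(p)=\sup_{t\ge0}e^{-kt}\|T'(t)p\|\quad(k\ge1),\qquad n^2=\sum_{k\ge0}2^{-k}n_k^2.$$
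For $k\ge1$ we have $\|p\|\le n_k(p)\le M_0\|p\|$ and $n_k(T'(t)p)\le e^{kt}n_k(p)$. Hence
$$n_k(T'(t)p)^2-n_k(p)^2\le2ktM_0^2\|p\|^2.$$
Also, $n_0$ decreases along $T'$. So $n$ is an equivalent norm with $n(T'(t)p)^2\le(1+Ct)n(p)^2$. It is strictly convex because of the term $n_0$.

Suppose $p_j\rightharpoonup p$ and $n(p_j)\to n(p)$. Each $n_k$ is weakly lower semicontinuous, so $n_k(p_j)\to n_k(p)$ for every $k$. Thus $\limsup_j\|p_j\|\le\lim_kn_k(p)=\|p\|$, and $p_j\to p$ in norm.

By Šmulian's criterion [DGZ, Ch. I], this property and strict convexity make the dual norm $|\cdot|$ of $n$ Fréchet differentiable off $0$. The required growth bound follows by duality.

**Step 2: a convex growth function.** Split $[0,t]$ into intervals of length at most $1$ and apply the second estimate in (3) on each. This gives $\sigma_1\in\mathcal K_\infty$ and $C$ such that, for all $t$,
$$e^{-\omega t}\|\Phi_tz\|\le C+\int_0^te^{-\omega s}\sigma_1(\|z\|)ds.$$
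Therefore
$$N_0(x)=\sup_{t,z}\Big\{e^{-\omega t}\|T(t)x+\Phi_tz\|-\int_0^te^{-\omega s}\sigma_1(\|z\|)ds\Big\}$$
is finite, convex and Lipschitz, with $N_0(x)\ge\|x\|$. By concatenation, along $\dot x=Ax+Bz$,
$$N_0(x(t))\le e^{\omega t}\Big(N_0(x(0))+\int_0^t\sigma_1(\|z\|)\Big).$$

**Step 3: regularization.** Put $N_1(x)=\min_y\{N_0(y)+|x-y|^2\}$. This function is convex and Lipschitz, and $N_1(x)\ge\|x\|-C$. At each point it is touched from above by a Fréchet differentiable function. Being convex, it is therefore Fréchet differentiable, and hence $C^1$. If $|\cdot|$ is a Hilbert norm, $N_1$ is a Moreau envelope and has a Lipschitz gradient.

Evolving $x$ and a minimizer $y$ with the same $z$ gives
$$N_1(x(t))\le e^{2\omega t}\Big(N_1(x(0))+\int_0^t\sigma_1(\|z\|)\Big).$$
Thus $\dot N_1\le2\omega N_1+\sigma_1(\|z\|)$. Take $N=\theta\circ N_1$, where $\theta$ is $C^\infty$ and nondecreasing, vanishes up to $\sup_{\mathbb B_1}N_1$, and equals $1$ near $+\infty$. ∎

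**End of the proof of Theorem A.** Take blocks $W_{r,\varepsilon}$ from Section 5 and a barrier $N$ of the desired regularity. Along (1), the derivative of $N(x/r)$ is bounded above on bounded sets of $(x,u)$, and it vanishes for $\|x\|<r$. Choose $\eta_r>0$ so that $\eta_r\frac d{dt}N(x/r)\le1$ when $\|x\|\le2r$ and $\|u\|\le\rho(r)$. Then both
$$2W_{r,\varepsilon/2}\qquad\text{and}\qquad2W_{r,\varepsilon/2}+\eta_rN(\cdot/r)$$
are families of blocks, and we may take common $C_r$ and $e_r$. In the $C^{1,1}$ case, let $C_r$ also bound the Lipschitz constants of the gradients.

Apply Lemma 7 to both families, with $c_k\ge k/\eta_{2^k}$ for $k\ge1$. This gives ISS Lyapunov functions $V'\ge0$ and
$$V(x)=V'(x)+\sum_kc_k\eta_{2^k}N(2^{-k}x)\ \ge\sum_{k:\,2^kR_N<\|x\|}c_k\eta_{2^k}.$$
The last sum is a positive, nondecreasing and unbounded function of $\|x\|>0$. So $V$ is coercive.

The $C^1$ and $C^{1,1}$ assertions follow from the convergence in Lemma 7. In the smooth case, all but finitely many summands are constant near any given $x\ne0$, so $V$ is smooth. ∎

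## 7. Proof of Theorem B

Steps 1 and 2 adapt a technique from the theory of $C^2$ bump functions [DGZ, Ch. V]. The use of Gaussian averages in Step 4 is inspired by Kwapień's characterization of Hilbert space [Kw].

**Step 1: a region of strong convexity.** Let $\theta\ge0$ be $C^\infty$ and nondecreasing, vanishing near $0$, with $\theta(\psi_1(1))=1$. Then $N=\theta\circ V$ is $C^2$ on $X$, vanishes near $0$, and is at least $1$ on the unit sphere.

Stegall's variational principle [St] says that a lower semicontinuous function, bounded below on a closed ball of Hilbert space, attains its minimum after an arbitrarily small linear perturbation. So for some $\|p\|<1/4$, the function
$$N(x)-\tfrac12\|x\|^2-\langle p,x\rangle$$
attains its minimum over $\mathbb B_1$ at a point $x_0$. This function is $0$ at the origin and positive on the sphere, so $x_0$ is interior. Thus $D^2N(x_0)\ge I$, and in particular $x_0\ne0$.

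By continuity of $D^2N$ and density of $D(A)$, there are $x_1\in D(A)$ and $\delta>0$ such that on $x_1+\mathbb B_\delta$ the Hessian $D^2N$ is bounded, $D^2N\ge\frac12I$, and $\|x\|>\|x_0\|/2$.

**Step 2: passage to the linear system.** Choose $\delta'>0$ with $\chi(\delta')<\|x_0\|/2$. Let $\dot h=Ah+B_0u$, where $u$ is a step function with $\|u\|_\infty\le\delta'$.

Suppose $\|h(t)\|<\delta$. Let $x^\pm$ solve (2) with initial value $x_1\pm h(t)$ and input $\pm u(t+\cdot)$. For small $s$,
$$\big\|x^\pm(s)-\big(x_1\pm h(t+s)\big)\big\|\le Ms\big(\|Ax_1\|+\sup\|f_0\|\big),$$
where the supremum is over a fixed bounded set. The function $N$ is nonincreasing along $x^\pm$ and Lipschitz on $x_1+\mathbb B_\delta$. So the upper right derivatives of $N(x_1\pm h(t))$ are bounded above by a constant independent of $h$ and $u$.

On $\mathbb B_\delta$ put
$$H(h)=N(x_1+h)+N(x_1-h)-2N(x_1).$$
Then $H(0)=0$, $\nabla H(0)=0$ and $D^2H\ge I$, so $H(h)\ge\|h\|^2/2$.

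Let $\theta_1$ be $C^\infty$ and nondecreasing, equal to the identity near $0$ and constant on $[\delta^2/8,\infty)$. Then $\theta_1\circ H$ is constant for $\|h\|\ge\delta/2$. It extends by this constant to a function $\Theta\in C^2(X)$ with bounded gradient. For suitable $K\ge1$ and $\delta_1,C>0$,
$$\|D^2\Theta\|\le K\ \text{ on }X,\qquad\Theta=H\ \text{ and }\ D^2\Theta\ge I\ \text{ on }\mathbb B_{\delta_1},$$
$$\Theta(T(t)h+\Phi_t^0u)\le\Theta(h)+Ct\qquad(h\in X,\ t\ge0).\tag{14}$$

**Step 3: the input estimate.** For small $t$, Lemma 1 gives $\Phi_t^0u\in\mathbb B_{\delta_1}$ for all the inputs considered. Taking $h=0$ in (14) gives $\|\Phi^0_tu\|^2\le2Ct$. By (3), this extends from step functions to all $u$ with $\|u\|_\infty\le\delta'$. Hence $\|\Phi_t^0\|=O(\sqrt t)$.

**Step 4: Gaussian averaging.** Fix $t\in(0,1]$. Put
$$\eta=\frac{\delta_1^2}{2(K+1)M^2},\qquad c=\frac{2C}\eta,\qquad\mathcal Q=\{Q=Q^*:\tfrac12I\le Q\le KI\}.$$
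Let $h_1,\dots,h_n\in X$ satisfy $\sum_i\|h_i\|^2=\eta$. With independent standard Gaussian variables $g_i,g_i'$, put
$$\xi_s=\sqrt{1-s}\sum_ig_ih_i+\sqrt s\sum_ig_i'T(t)h_i,\qquad Q=\int_0^1\mathbb E\,D^2\Theta(\xi_s)\,ds.$$
Since $\mathbb E\|\xi_s\|^2\le M^2\eta$, Chebyshev's inequality gives $\mathbb P(\|\xi_s\|>\delta_1)\le1/(2(K+1))$. Hence $Q\in\mathcal Q$.

Gaussian integration by parts gives, for $0<s<1$,
$$\frac d{ds}\mathbb E\Theta(\xi_s)=\frac12\sum_i\mathbb E\Big[\langle D^2\Theta(\xi_s)T(t)h_i,T(t)h_i\rangle-\langle D^2\Theta(\xi_s)h_i,h_i\rangle\Big].$$
The vector $\xi_1$ has the law of $T(t)\xi_0$. So (14) with $u=0$ gives $\mathbb E\Theta(\xi_1)-\mathbb E\Theta(\xi_0)\le Ct$. Integrating in $s$, we get
$$\sum_i\Big(\langle QT(t)h_i,T(t)h_i\rangle-\langle Qh_i,h_i\rangle-ct\|h_i\|^2\Big)\le0.\tag{15}$$
By homogeneity, for every finite family $(h_i)$ some $Q\in\mathcal Q$ satisfies (15).

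**Step 5: a single quadratic form.** The set $\mathcal Q$ is convex and compact in the weak operator topology. As functions of $Q$, the left sides of (15) form a convex cone of continuous affine functions, each of which is nonpositive somewhere on $\mathcal Q$. By the minimax theorem, in the form of Ky Fan's lemma, they are all nonpositive at one point $Q_t\in\mathcal Q$. Thus
$$T(t)^*Q_tT(t)\le Q_t+ctI\le e^{2ct}Q_t.$$

By iteration, $T(s)^*Q_tT(s)\le e^{2cs}Q_t$ for $s\in t\mathbb N$. Let $Q$ be a weak cluster point of $Q_{2^{-n}}$ as $n\to\infty$. Then $T(s)^*QT(s)\le e^{2cs}Q$ for all dyadic $s\ge0$, and by strong continuity for all $s\ge0$. The norm $|x|=\langle Qx,x\rangle^{1/2}$ satisfies (D). ∎

## 8. Proof of Theorem C

The pair $(A,(B_0,I))$ is distributed or parabolic, so Theorem A gives a smooth ISS Lyapunov function. By Lemma 2, condition (E) for $(A,B_0)$ implies (E) for $(A,(B_0,I))$. Theorem A therefore gives 3 ⇒ 2. The implication 2 ⇒ 1 is trivial.

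Assume 1. Theorem B gives (D) and $\|\Phi_t^0\|=O(\sqrt t)$. If $B_0$ is bounded, (D) and Lemma 2 give (E).

In the parabolic case, renorm $X$ according to (D). For large $\omega$, the operator $A_1=A-\omega$ generates an exponentially stable, bounded analytic contraction semigroup $T_1$. By (4),
$$\|(s-A_1)^{-1}B_0\|\le C(\operatorname{Re}s)^{-1/2}\qquad(\operatorname{Re}s>0).$$
Le Merdy [LM] proved the Weiss conjecture for bounded analytic contraction semigroups on Hilbert space. Applied to $T_1^*$, his theorem says that this resolvent bound makes the input maps $\Psi_t:L^2(0,t;U)\to X$ of $(A_1,B_0)$ uniformly bounded in $t$.

Let $\mathcal G$ be the strong limit of the increasing family $\Psi_t\Psi_t^*$. It satisfies $\mathcal G=\Psi_t\Psi_t^*+T_1(t)\mathcal GT_1(t)^*$. Since $T_1$ is contractive, $Q=I+\mathcal G$ satisfies
$$T_1(t)QT_1(t)^*+\Psi_t\Psi_t^*\le Q.$$
So $Q^{-1/2}\big[\,T_1(t)Q^{1/2},\ \Psi_t\,\big]$ is a contraction from $X\oplus L^2(0,t;U)$ to $X$. In the equivalent Hilbert norm $|x|=\|Q^{-1/2}x\|$ this reads
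$$|T_1(t)x+\Psi_tu|^2\le|x|^2+\int_0^t\|u\|^2.$$
Lemma 2, applied to $A_1$ with $w=\omega x$, gives (E). ∎
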